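\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Nodal lines of the mean curvature]{\bf Willmore surfaces in spheres: nodal lines of the mean curvature, tori below $8\pi$, and a Bernstein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We study the zero set of the mean curvature of a Willmore surface by means of the conservation laws of its conformal Gauss map, and obtain two rigidity theorems. First, a Willmore torus in $S^3$ with energy less than $8\pi$ is the Clifford torus as soon as one M\"obius transformation acts on it as a non-trivial translation. This covers all antipodally symmetric and all equivariant tori. Second, an entire Willmore graph in $\R^3$ with bounded gradient is a plane. No bound on the energy or the curvature is assumed here, and the statement is false in codimension two.

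\tableofcontents

\section{Introduction}

Willmore two-spheres are now understood in every codimension. Bryant \cite{Bryant} classified them in $S^3$, and Ejiri \cite{Ejiri} in $S^4$. Wang \cite{Wang} described the totally isotropic ones in $S^6$ through the loop group structure of the conformal Gauss map. The classification was completed in \cite{MWW,MPW}. All of this rests on the vanishing of holomorphic differentials, which is lost on a torus or on a non-compact surface.

For tori, the absolute minimum of the Willmore energy $W=\int(1+H^2)\,dA$ is known. It is attained by the Clifford torus, by Marques and Neves \cite{MN} in $S^3$ and by Ni and Wang \cite{NW} in $S^n$. These theorems do not say which other critical points have small energy, and critical points are abundant \cite{Pinkall,FP,BB,Bohle}.

The natural range to consider is $W<8\pi$, where every surface is embedded \cite{LY}. One asks whether the Clifford torus is the only Willmore torus of $S^3$ in this range. To our knowledge this question is open. The answer is positive for tori of revolution \cite{LS}, a fact that underlies the convergence theorem for the Willmore flow in \cite{DMSS}. It is also positive for isothermic tori \cite{HHN}. See \cite{HP} for related conjectures. We prove the following.

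\begin{theorem}\label{thm-torus}
Let $y:T=\C/\Lambda\to S^3$ be a conformal Willmore immersion with $W(y)<8\pi$. Assume that $y\circ\tau=R\circ y$ for some translation $\tau\neq\mathrm{id}$ of $T$ and some M\"obius transformation $R$. Then $y$ is M\"obius equivalent to the Clifford torus.
\end{theorem}

A symmetry of order two is enough, so the problem does not reduce to an ordinary differential equation. Pinkall's embedded Hopf tori \cite{Pinkall} show that the energy bound cannot be replaced by embeddedness. Ros \cite{Ros} proved the Willmore inequality for tori in $\R P^3$. In that setting we identify all critical points up to the level $4\pi$.

\begin{corollary}\label{cor}
The following are M\"obius equivalent to the Clifford torus:
\begin{enumerate}
\item every Willmore torus in $S^3$ with $W<8\pi$ that is invariant under a one-parameter group of M\"obius transformations;
\item the preimage in $S^3$ of every Willmore torus in $\R P^3$ with $W<4\pi$.
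\end{enumerate}
\end{corollary}

The non-compact counterpart of this question is the Bernstein problem for Willmore graphs. Chen and Lamm \cite{CLa} proved that an entire Willmore graph with $\int|A|^2<\infty$ is a plane, and Luo and Sun \cite{LuoSun} weakened the hypothesis to $\int H^2<\infty$. Chen and Li \cite{CLi} treated radial graphs. Our second theorem needs neither an integral condition nor a symmetry.

\begin{theorem}\label{thm-bernstein}
Let the graph of a smooth function $f:\R^2\to\R$ be a Willmore surface. If $|Df|$ is bounded, or more generally if $|Df(x)|=o(|x|^{1/6})$ as $|x|\to\infty$, then $f$ is affine.
\end{theorem}

We do not settle either problem in full. For tori without symmetry, Theorem \ref{thm-nodal} shows that a counterexample must have a very particular nodal set, but we are unable to exclude it. Graphs whose gradient grows faster are not treated.

Both proofs examine the curves on which the mean curvature vanishes. On a torus the fluxes of the conformal Gauss map commute. This selects a space form in which a B\"acklund transform of the surface closes up, and the transform crosses a hyperplane orthogonally along the nodal lines. On a graph, the vertical flux crosses all nodal lines in the same direction, and this leads to a curvature estimate.

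Several ingredients are known. The conservation laws appear in \cite{BFLPP,Riviere}. The local transformation of Willmore surfaces in $S^3$ into minimal surfaces in $H^4$ is the one-step B\"acklund transformation of \cite{Richter,BFLPP}. The two parts of Lemma \ref{lem-energy} are the Li--Yau inequality \cite{LY} and a form of J.~Bernstein's inequality for the renormalized area \cite{Bernstein}; we include their short proofs. Lemma \ref{lem-sep} is a balancing argument of the kind familiar for minimal surfaces.

The paper is organized as follows. Section 2 collects the basic theory and studies the flux of a torus. Section 3 determines the nodal set of a Willmore torus below $8\pi$ and proves Theorem \ref{thm-torus}. Section 4 contains the curvature estimate for graphs, together with two examples. The technical lemmas are proved in two appendixes.

\section{The conformal Gauss map and its flux}

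\subsection{Willmore surfaces in $S^3$}
We refer to \cite{Bryant,BFLPP} for this subsection. Let $\R^5_1$ be Minkowski space, and let
\[
\mathcal C=\{a\in\R^5_1 : \la a,a\ra\le0,\ a_0\ge0\}
\]
be the solid forward cone. The M\"obius group of $S^3$ is the group of Lorentz transformations preserving $\mathcal C$.

Let $y:M\to S^3$ be a conformal immersion with unit normal $n$, principal curvatures $k_1,k_2$ and mean curvature $H$. Its conformal Gauss map is $\xi=H(1,y)+(0,n)$. Up to sign, $\xi$ is equivariant under M\"obius transformations. In a complex coordinate $z=u+iv$ it satisfies
\begin{equation}\label{eq-conf}
\la\xi,\xi\ra=1,\qquad \la\xi_u,\xi_u\ra=\la\xi_v,\xi_v\ra=\rho,\qquad \la\xi_u,\xi_v\ra=0,
\end{equation}
where $\rho\,du\,dv=\frac14(k_1-k_2)^2dA$. The surface is Willmore if and only if
\begin{equation}\label{eq-harm}
\Delta_0\xi+2\rho\,\xi=0,\qquad \Delta_0=\partial_u^2+\partial_v^2 .
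\end{equation}
In this case $\xi$ is real analytic. If $M$ is a torus, the Gauss--Bonnet theorem gives
\begin{equation}\label{eq-W}
W(y)=\int_M\rho\,du\,dv .
\end{equation}

A non-zero vector $a\in\mathcal C$ determines a round metric on $S^3$ if it is timelike, and a flat metric on $S^3$ minus a point if it is lightlike. The function $\la\xi,a\ra$ is a non-zero constant multiple of the mean curvature of $y$ in that metric.

\subsection{The flux of a Willmore torus}
Define an $\mathfrak{so}(1,4)$-valued one-form $\alpha$ by
\[
\alpha\,b=\la\xi,b\ra\,d\xi-\la d\xi,b\ra\,\xi,\qquad b\in\R^5_1,
\]
and put $J=*\alpha$, where $*du=dv$ and $*dv=-du$. By \eqref{eq-harm}, $J$ is closed. On $T=\C/\Lambda$ it is therefore cohomologous to a constant form $\Phi_1du+\Phi_2dv$. We call $\Phi_1,\Phi_2\in\mathfrak{so}(1,4)$ the \emph{fluxes} of $y$.

\begin{definition}
A non-zero vector $a\in\mathcal C$ is \emph{admissible} if $\Phi_1a$ and $\Phi_2a$ are multiples of $a$.
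\end{definition}

\begin{lemma}\label{lem-adm}
Every Willmore torus has an admissible vector. If $y\circ\tau=R\circ y$ for a translation $\tau$ and a M\"obius transformation $R$, this vector can be chosen to be an eigenvector of $R$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_1du+\alpha_2dv$. Using only $\la\xi,\xi\ra=1$, we find for $b\in\R^5_1$
\[
[\alpha_1,\alpha_2]\,b=\la\xi_u,b\ra\xi_v-\la\xi_v,b\ra\xi_u=\tfrac12(\partial_u\alpha_2-\partial_v\alpha_1)\,b .
\]
Hence $[J\wedge J]=[\alpha\wedge\alpha]$ has integral zero. This integral depends only on the cohomology class of $J$, so $[\Phi_1,\Phi_2]=0$.

In the symmetric case $\xi\circ\tau=\pm R\xi$, and so $\tau^*J=RJR^{-1}$. Since $\tau$ acts trivially on cohomology, $R$ commutes with $\Phi_1$ and $\Phi_2$.

Let $\mathcal G$ be the abelian group generated by all $\exp(t\Phi_j)$, together with $R$ if it is given. Among the non-zero closed convex $\mathcal G$-invariant subcones of $\mathcal C$, choose one, $\mathcal C'$, of least dimension. By Brouwer's theorem, each $B\in\mathcal G$ has an eigenvector in $\mathcal C'$. The corresponding eigenspace meets $\mathcal C'$ in an invariant subcone, so it contains $\mathcal C'$ by minimality. Thus any non-zero $a\in\mathcal C'$ has the required properties.
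\end{proof}

\section{Willmore tori with energy less than $8\pi$}

We first state the main result of this section, which assumes no symmetry, and deduce Theorem \ref{thm-torus} from it. The technical lemmas and the proof follow.

\subsection{The nodal set}
Let $a$ be an admissible vector, and set
\[
h=\la\xi,a\ra,\qquad \Gamma=\{h=0\}\subset T .
\]
The components of $T\setminus\Gamma$ are called \emph{nodal domains}.

\begin{theorem}\label{thm-nodal}
Let $y:T\to S^3$ be a Willmore torus with $W(y)<8\pi$, and let $a$ be admissible. Then one of the following holds.
\begin{enumerate}
\item $h\equiv0$, and $y$ is M\"obius equivalent to the Clifford torus.
\item Zero is a regular value of $h$, and $\Gamma$ consists of exactly one contractible curve, either alone or together with two non-contractible curves. In particular, exactly one nodal domain is a disc.
\end{enumerate}
\end{theorem}

\noindent{\em Proof of Theorem \ref{thm-torus}.}
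By Lemma \ref{lem-adm}, choose an admissible eigenvector $a$ of $R$. Then $h\circ\tau$ is a non-zero constant multiple of $h$, so $\tau$ permutes the nodal domains. In case (2) of Theorem \ref{thm-nodal}, $\tau$ would preserve the closure of the unique nodal disc, and would have a fixed point there. A non-trivial translation has no fixed point, so case (1) holds.\hfill$\Box$
\medskip

\noindent{\em Proof of Corollary \ref{cor}.}
In (1) the torus is embedded and is not contained in a round sphere. The group therefore acts on it non-trivially, and it acts by translations.

In (2) the immersion does not lift to $S^3$, because closed surfaces in $S^3$ have $W\ge4\pi$. Its pull-back by $S^3\to\R P^3$ is thus a Willmore torus with $W<8\pi$. The deck transformation is a translation covering the antipodal map.\hfill$\Box$

\subsection{Technical lemmas}
In this subsection $y$ is any Willmore torus, $a$ is admissible and $h\not\equiv0$.

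\subsubsection{A closed B\"acklund transform}
Let $V=a^\perp$ if $a$ is timelike, and $V=a^\perp/\R a$ if $a$ is lightlike. In both cases $V$ is a \emph{Euclidean} space.

The closed form $Ja=h*d\xi-\xi*dh$ takes values in $a^\perp$. Its periods lie in $\R a\cap a^\perp$, since $a$ is admissible, and so they vanish in $V$. Hence there is a map $L:T\to V$ with
\begin{equation}\label{eq-L}
dL=h*d\xi-\xi*dh .
\end{equation}
We set
\[
g=(L,h):T\to V\times\R .
\]

\begin{lemma}\label{lem-g}
Let $\sigma=\rho h^2+h_u^2+h_v^2$. Then $\sigma>0$ on a dense set, and
\[
|g_u|^2=|g_v|^2=\sigma,\qquad \la g_u,g_v\ra=0,\qquad |\Delta_0g|^2=4\rho\sigma .
\]
\end{lemma}

So $g$ is a weakly conformal torus in a Euclidean space. By \eqref{eq-W}, it has the same Willmore energy as $y$.

\subsubsection{Energy estimates}
For $o=(q,t)\in V\times(0,\infty)$, let $\pi_o$ be the inverse stereographic projection
\[
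\pi_o(x)=\frac{\big(2t(x-q),\,|x-q|^2-t^2\big)}{|x-q|^2+t^2}
\]
from $V$ to the unit sphere of $V\times\R$. For a union $\gamma$ of closed curves in $T$, let
\[
\ell_o(\gamma)=\int_\gamma\frac{2t\,|dL|}{|L-q|^2+t^2}
\]
be the length of $\pi_o\circ L$ along $\gamma$.

\begin{lemma}\label{lem-energy}
Assume that $W(y)<8\pi$.
\begin{enumerate}
\item The map $g$ is an embedding, and zero is a regular value of $h$.
\item For every nodal domain $\Omega$ and every $o$, we have $\int_\Omega\rho\,du\,dv\ge\ell_o(\partial\Omega)$.
\end{enumerate}
\end{lemma}

\subsubsection{Balancing}
\begin{lemma}\label{lem-sep}
Let $Q(x)=c|x|^2+\la\beta,x\ra+c'$, with $c,c'\in\R$ and $\beta\in V$. If $Q\circ L$ has no zero on $\Gamma$, then it does not take both signs on $\Gamma$.
\end{lemma}

These three lemmas are proved in Appendix A.

\subsection{Proof of Theorem \ref{thm-nodal}}
Suppose first that $h\equiv0$. If $a$ is lightlike, $y$ is the compactification of a complete minimal surface in $\R^3$ with $k$ planar ends, and $W(y)=4\pi k$ \cite{Bryant}. This is impossible, since a torus has $W>4\pi$. So $a$ is timelike, and $y$ is minimal in a round $S^3$. It is embedded by \cite{LY}. By Brendle's theorem \cite{Brendle}, the only embedded minimal torus in $S^3$ is the Clifford torus.

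From now on let $h\not\equiv0$. By \eqref{eq-harm} we have $\int\rho h\,du\,dv=0$. Since $\rho$ is analytic and not identically zero, $h$ changes sign. By Lemma \ref{lem-energy}(1), $\Gamma$ is a non-empty union of disjoint smooth closed curves, and $L$ embeds $\Gamma$ in $V$.

Let $\pi=\pi_{(0,1)}$. For a component $\gamma$ of $\Gamma$, let $K(\gamma)$ be the convex hull of $\pi(L(\gamma))$ in the closed unit ball of $V\times\R$. We regard this ball as the Klein model of hyperbolic space. For each interior point $p$ there is an $o$ such that $\pi_o\circ\pi^{-1}$ extends to a projective automorphism of the ball taking $p$ to the centre.

A closed spherical curve whose convex hull contains the centre has length at least $2\pi$ (Fenchel's lemma, see \cite{Horn}). With $o$ chosen for $p$ as above, it follows that
\begin{equation}\label{eq-fenchel}
p\in K(\gamma)\quad\Longrightarrow\quad \ell_o(\gamma)\ge2\pi .
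\end{equation}

\medskip
{\em Step 1: There are at most three nodal domains.}
Let $\Omega$ be a nodal domain and $\gamma$ a component of $\partial\Omega$. The set $K(\gamma)$ contains a point of the open ball. By \eqref{eq-fenchel} and Lemma \ref{lem-energy}(2), $\int_\Omega\rho\,du\,dv\ge2\pi$. The claim follows from \eqref{eq-W}.

\medskip
{\em Step 2: $\Gamma$ does not have exactly two components.}
Suppose that $\Gamma=\gamma_1\sqcup\gamma_2$. If $K(\gamma_1)$ and $K(\gamma_2)$ were disjoint, some affine function $\lambda$ would be positive on the first and negative on the second. The function
\[
Q(x)=(1+|x|^2)\,\lambda(\pi(x))
\]
would then contradict Lemma \ref{lem-sep}.

So the two hulls have a common point $p$. If $p$ lay on the unit sphere, it would be an extreme point of both hulls and would lie on both curves. This is excluded because $L$ embeds $\Gamma$. Thus $p$ is an interior point, and \eqref{eq-fenchel} gives $\ell_o(\Gamma)\ge4\pi$.

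Each of the sets $\{h>0\}$ and $\{h<0\}$ has all of $\Gamma$ as its boundary. Lemma \ref{lem-energy}(2) now yields
\[
W(y)\ge2\,\ell_o(\Gamma)\ge8\pi,
\]
a contradiction.

\medskip
{\em Step 3: Topology.}
Form the graph with one vertex for each nodal domain and one edge for each component of $\Gamma$. It is connected, and the sign of $h$ makes it bipartite. Since $T$ is a torus, it has at most one independent cycle.

By Steps 1 and 2, it has at most three vertices and does not have exactly two edges. So it is either a single edge, or a cycle of length two with one further edge attached. An edge outside the cycle is a separating curve, which on a torus is contractible. The two edges of the cycle are non-separating curves, hence non-contractible. This is case (2).\hfill$\Box$

\section{Entire Willmore graphs}

Theorem \ref{thm-bernstein} is a consequence of an interior curvature estimate. We state the estimate and give two examples before turning to its proof.

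\subsection{The curvature estimate}
Let $D_r\subset\R^2$ be the open disc of radius $r$ about the origin, and let $A$ denote the second fundamental form.

\begin{theorem}\label{thm-curv}
There is an absolute constant $C$ with the following property. If $f$ is smooth on $\overline{D_R}$, its graph is a Willmore surface and $\sqrt{1+|Df|^2}\le N$, then
\[
|A|(0)\le \frac{C N^6}{R}.
\]
\end{theorem}

Applying this on discs about an arbitrary point, and letting $R\to\infty$, we obtain Theorem \ref{thm-bernstein}.

\begin{corollary}\label{cor-gauss}
A complete connected Willmore surface in $\R^3$ whose Gauss image lies in a compact subset of an open hemisphere is a plane.
\end{corollary}

\begin{proof}
We may assume that the unit normal satisfies $\nu_3\ge\varepsilon>0$. The projection to $\R^2$ is then a local diffeomorphism that shrinks lengths by at most the factor $\varepsilon$. By completeness it is a covering map. So the surface is an entire graph with bounded gradient.
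\end{proof}

\subsection{Two examples}
The cylinder over a curve with curvature vector $\vec k$ is a Willmore surface if and only if the curve is a free elastica, that is,
\[
(\nabla_s^\perp)^2\vec k+\tfrac12|\vec k|^2\vec k=0 .
\]

\begin{remark}
Corollary \ref{cor-gauss} fails for the closed hemisphere. Take a complete plane curve with Frenet frame $(\mathbf t,\mathbf n)$ and curvature $k\not\equiv0$ solving $k''+\frac12k^3=0$. The vector $\frac12k^2\mathbf t+k'\mathbf n$ is constant and non-zero, and its inner product with $\mathbf t$ is non-negative. Hence the Gauss image of the cylinder over this curve lies in a closed hemisphere.
\end{remark}

\begin{remark}
Theorem \ref{thm-bernstein} fails in codimension two. A helix whose curvature is $\sqrt2$ times its torsion is a free elastica. So the graph of the bounded Lipschitz map $\sqrt2(\cos x_1,\sin x_1)$ is an entire non-planar Willmore surface in $\R^4$.
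\end{remark}

\subsection{Technical lemmas}
Let $x:\Sigma\to\R^3$ be a Willmore surface with unit normal $\nu$. From here on, $\nabla$ and $\Delta$ refer to the induced metric, and $\Delta x=2H\nu$. The functions $H$ and $\xi_3=\nu_3+Hx_3$ are components of the conformal Gauss map. So \eqref{eq-harm} gives
\begin{equation}\label{eq-two}
\Delta H+|A^\circ|^2H=0,\qquad \Delta\xi_3+|A^\circ|^2\xi_3=0,
\end{equation}
where $A^\circ$ is the trace-free part of $A$. By Kato's inequality, the distribution
\[
\mu=\Delta|H|+|A^\circ|^2|H|
\]
is a non-negative measure. It is supported on $\{H=0\}$, and it scales like an inverse length.

The first lemma computes the vertical flux across the nodal set.

\begin{lemma}\label{lem-flux}
For every smooth function $\eta$ with compact support,
\[
\int\eta\,\nu_3\,d\mu=\int_\Sigma|H|\,\big(\nu_3\Delta\eta+2\nabla\nu_3\cdot\nabla\eta+H\,\nabla x_3\cdot\nabla\eta\big)\,dA .
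\]
\end{lemma}

The second says that a point of large curvature forces a definite amount of nodal measure nearby. Let $B(p,r)$ denote the closed intrinsic ball.

\begin{lemma}\label{lem-mass}
There are absolute constants $K\geq1$ and $c>0$ with the following property. If $\nu_3\ge0$ on $\Sigma$, $A(p)\ne0$, and $B=B\big(p,K/|A|(p)\big)$ is compact, then $\mu(B)\ge c\,|A|(p)$.
\end{lemma}

Both lemmas are proved in Appendix B.

\subsection{Proof of Theorem \ref{thm-curv}}
By scaling, let $R=1$. We identify the graph with its domain and choose the upward normal. Then $\nu_3\ge1/N$ and $dA=\nu_3^{-1}dx$. Put $m(r)=\mu(D_r)$, which is bounded for $r\le1$. Below, $C$ denotes absolute constants.

Fix $\frac12\le r<s<1$, and set $\delta=s-r$ and $r'=\frac12(r+s)$.

\medskip
{\em Step 1: The curvature controls $\mu$.}
Let $\eta(x_1,x_2)\geq0$ be equal to $1$ on $D_r$ and supported in $D_{r'}$, with $|D\eta|\le C/\delta$ and $|D^2\eta|\le C/\delta^2$. On the surface,
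\[
|\nabla\eta|\le \frac C\delta,\qquad |\Delta\eta|\le \frac{C}{\delta^2}+\frac{C|A|}\delta,\qquad|\nabla\nu_3|\le|A| .
\]
Lemma \ref{lem-flux} and the inequality $|A|/\delta\le|A|^2+\delta^{-2}$ give
\begin{equation}\label{eq-up}
m(r)\le\frac{CN^2}{\delta}\int_{D_{r'}}\big(|A|^2+\delta^{-2}\big)\,dx .
\end{equation}

\medskip
{\em Step 2: $\mu$ controls the curvature.}
Let $t\ge2K/\delta$, and let $p\in D_{r'}$ satisfy $|A|(p)>t$. The ball $B(p,K/|A|(p))$ is compact. It lies over the planar disc of radius $K/t$ about $p$, which is contained in $D_s$. By Lemma \ref{lem-mass}, this disc has $\mu$-measure at least $ct$.

Choose a maximal disjoint family of such discs. It has at most $m(s)/(ct)$ members, and the discs of twice the radius cover all such points $p$. Therefore
\[
\big|\{p\in D_{r'}:|A|(p)>t\}\big|\le C\,t^{-3}\,m(s).
\]
Integrating over the levels above $t$, we obtain
\begin{equation}\label{eq-down}
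\int_{D_{r'}}|A|^2dx\le\pi t^2+\frac{C\,m(s)}{t}\qquad\text{for all } t\ge 2K/\delta .
\end{equation}

\medskip
{\em Step 3: Absorption.}
Insert \eqref{eq-down} into \eqref{eq-up}, with $t=C_1N^2/\delta$ and $C_1$ a large absolute constant. This gives
\[
m(r)\le\tfrac12\,m(s)+CN^6(s-r)^{-3}.
\]
We iterate this along the radii $r_j=1-\frac12(\frac9{10})^j$, $j\ge0$. Since $2(\frac9{10})^3>1$, the resulting series converges. As $m$ is bounded, we conclude that $m(\frac12)\le CN^6$.

If $|A|(0)\le2K$, there is nothing to prove. Otherwise Lemma \ref{lem-mass} gives $c\,|A|(0)\le m(\frac12)\le CN^6$.\hfill$\Box$

\section{Appendix A: The B\"acklund transform}

\subsection{Proof of Lemma \ref{lem-g}}
The function $h$ is analytic, and $\Delta_0h=-2\rho h$. Since $\rho\not\equiv0$ and $h\not\equiv0$, it is not constant. Hence $\sigma>0$ on a dense set.

Equation \eqref{eq-L} reads
\[
L_u=-h\xi_v+h_v\xi,\qquad L_v=h\xi_u-h_u\xi .
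\]
By \eqref{eq-conf},
\[
|L_u|^2=\rho h^2+h_v^2,\qquad |L_v|^2=\rho h^2+h_u^2,\qquad \la L_u,L_v\ra=-h_uh_v .
\]
This proves the first two identities. Moreover, $\Delta_0L=2(h_v\xi_u-h_u\xi_v)$, and so
\[
|\Delta_0g|^2=4\rho(h_u^2+h_v^2)+4\rho^2h^2=4\rho\sigma .
\]
\hfill$\Box$

\subsection{Proof of Lemma \ref{lem-energy}}
Fix $P\in V\times\R$ and $\varepsilon>0$, and put $r=g-P$ and $E=|r|^2+\varepsilon$. Where $\sigma>0$ we have $\Delta_0g=2\sigma\vec H$, with $\vec H$ the mean curvature vector of $g$. Lemma \ref{lem-g} gives $\sigma|\vec H|^2=\rho$. Let $r^\perp$ be the normal part of $r$. Then
\begin{equation}\label{eq-log}
\Delta_0\log E=4\sigma\left(\frac{\la r^\perp,\vec H\ra}{E}+\frac{|r^\perp|^2+\varepsilon}{E^2}\right)\ge-\sigma|\vec H|^2=-\rho .
\end{equation}
By continuity, $\Delta_0\log E\ge-\rho$ holds on all of $T$.

(1) Letting $\varepsilon\to0$, we see that $\Delta_0\log|r|^2+\rho$ is a non-negative measure. Its total mass is $W(y)$. At a point $z_0$ with $|r|\le C|z-z_0|^k$, it has an atom of mass at least $4\pi k$. Since $W(y)<8\pi$, the function $r$ can have neither two zeros nor a zero of order at least two.

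As $P$ is arbitrary, $g$ is injective and $dg$ never vanishes. Thus $g$ is an embedding. On $\Gamma$ we have $h_u^2+h_v^2=\sigma>0$.

(2) Replacing $h$ by $-h$ in the last component of $g$ if necessary, assume that $h>0$ on $\Omega$. For $o=(q,t)$ take $P=(q,-t)$. Then $r$ has no zero on $\overline\Omega$, and \eqref{eq-log} holds there with $\varepsilon=0$.

Along $\partial\Omega$ we have $dL=-\xi*dh$. So the outward normal derivative of $g$ is $(0,-\sqrt\sigma)$, and $|dL|=\sqrt\sigma\,|dz|$ along $\partial\Omega$. By the divergence theorem,
\[
-\int_\Omega\rho\,du\,dv\le\int_\Omega\Delta_0\log|r|^2\,du\,dv=-\int_{\partial\Omega}\frac{2t\sqrt\sigma\,|dz|}{|L-q|^2+t^2}=-\ell_o(\partial\Omega).
\]
\hfill$\Box$

\subsection{Proof of Lemma \ref{lem-sep}}
Choose $a'\in\R^5_1$ with $\la a,a'\ra=1$, and put $\xi'=\xi-ha'$. Then $\xi'$ takes values in $a^\perp$, and we regard it as a map to $V$. We have
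\[
dL=h*d\xi'-\xi'*dh,\qquad |\xi'|^2=1+hw,\qquad w=-2\la\xi,a'\ra+\la a',a'\ra h .
\]
The function $w$ is linear in $\xi$, so $\Delta_0w=-2\rho w$. Hence the smooth form
\[
\omega=h*dw-w*dh
\]
is closed on all of $T$. The formulas above also give
\begin{equation}\label{eq-aux}
\frac{*dL}{h^2}=-d\Big(\frac{\xi'}{h}\Big)\quad\text{on }T\setminus\Gamma,\qquad \la dL,\xi'\ra+*dh=\frac h2\,\omega .
\end{equation}

Now set
\[
\phi=Q(L)+ch^2,\qquad b=2cL+\beta,
\]
so that $d\phi=\la b,dL\ra+2ch\,dh$. Using \eqref{eq-aux}, we find on $T\setminus\Gamma$
\begin{equation}\label{eq-key}
\frac{*d\phi}{h^2}=-d\Big(\frac{\la b,\xi'\ra}{h}\Big)+\frac{2c}{h}\big(\la dL,\xi'\ra+*dh\big)=-d\Big(\frac{\la b,\xi'\ra}{h}\Big)+c\,\omega .
\end{equation}

Suppose that $Q\circ L$ has no zero on $\Gamma$ and takes both signs there. The same is then true of $\phi$. After a small change of $c'$, zero is also a regular value of $\phi$. Since $T$ is connected, $Z=\{\phi=0\}$ is a non-empty union of closed curves, and it is disjoint from $\Gamma$. Orient $Z$ as the boundary of $\{\phi>0\}$.

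We integrate \eqref{eq-key} over $Z$. The first term on the right is exact near $Z$, so it contributes zero. The second contributes zero by Stokes' theorem, because $\omega$ is smooth and closed on $T$. The left side, however, gives
\[
-\int_Z\frac{\sqrt{\phi_u^2+\phi_v^2}}{h^2}\,|dz|<0 .
\]
This contradiction proves the lemma.\hfill$\Box$

\section{Appendix B: The nodal measure}

\subsection{Proof of Lemma \ref{lem-flux}}
On the support of $\mu$ we have $\xi_3=\nu_3$. Testing $\mu$ with $\eta\xi_3$ and using \eqref{eq-two}, we get
\[
\int\eta\,\nu_3\,d\mu=\int_\Sigma|H|\big(2\nabla\xi_3\cdot\nabla\eta+\xi_3\Delta\eta\big)\,dA .
\]
Now substitute $\xi_3=\nu_3+Hx_3$. The function $H|H|$ is of class $C^1$, with gradient $2|H|\nabla H$. So the terms coming from $Hx_3$ add up to
\[
\operatorname{div}\big(x_3H|H|\nabla\eta\big)+H|H|\,\nabla x_3\cdot\nabla\eta .
\]
The divergence integrates to zero.\hfill$\Box$

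\subsection{Proof of Lemma \ref{lem-mass}}
We use the following theorem of Fischer-Colbrie and Schoen \cite{FCS}. For a complete conformal metric on the unit disc with Gauss curvature $\mathcal K$, a constant $\lambda\ge1$ and a function $P\ge0$, the equation $\Delta w-\lambda\mathcal Kw+Pw=0$ has no positive solution.

\medskip
{\em Step 1: The case of comparable curvature.}
We first find constants $K_0\ge1$ and $c>0$ such that the lemma holds with $K_0$ in place of $K$, under the additional assumption that $|A|\le2|A|(p)$ on the ball.

If there are no such constants, then after rescaling we obtain Willmore surfaces $\Sigma_j$ with $\nu_3\ge0$ and compact balls $B(p_j,j)$ such that
\[
|A|(p_j)=1,\qquad |A|\le2\ \text{ on }B(p_j,j),\qquad \mu\big(B(p_j,j)\big)\le\frac1j .
\]
On balls of a fixed size, these surfaces are graphs over their tangent planes with uniform $C^{1,1}$ bounds. Applying elliptic estimates in turn to the equation for $H$ in \eqref{eq-two} and to the mean curvature equation, we obtain uniform bounds on all derivatives.

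A subsequence therefore converges smoothly, in the pointed sense, to a complete connected immersed Willmore surface. On the limit, $\nu_3\ge0$ and $|A|(p)=1$ at the base point. Moreover $\mu=0$, since $|H_j|\to|H|$ locally uniformly. So $|H|$ is a non-negative solution of
\begin{equation}\label{eq-pos}
\Delta w+|A^\circ|^2w=0 ,
\end{equation}
and it is either positive or identically zero.

If $H\equiv0$, then $\nu_3$ solves \eqref{eq-pos}, so it is also either positive or identically zero. In the latter case $e_3$ is tangent everywhere and $Ae_3=-\nabla\nu_3=0$. Together with $H=0$ this gives $A=0$, which is false at $p$. Thus in all cases \eqref{eq-pos} has a positive solution $w$.

We have $|A^\circ|^2=-2\mathcal K+2H^2$. By the theorem quoted above, the universal cover of the limit is not conformally a disc. It is therefore conformally $\C$ or $S^2$, and the positive superharmonic function $w$ is constant on it. Hence $A^\circ\equiv0$. Since $A(p)\ne0$ and the surface is complete, it is a whole round sphere. This contradicts $\nu_3\ge0$.

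\medskip
{\em Step 2: The general case.}
Let $K=2K_0$ and $p_0=p$. Suppose that $B(p_i,K_0/|A|(p_i))$ contains a point where $|A|>2|A|(p_i)$. Call this point $p_{i+1}$, and repeat.

The radii decrease at least by the factor $\frac12$ at each step, so all these balls lie in the compact ball $B$. Since $|A|$ is bounded on $B$, the process stops at some $p_i$. Step 1 applies at $p_i$ and gives
\[
\mu(B)\ge c\,|A|(p_i)\ge c\,|A|(p).
\]
\hfill$\Box$

\end{document}
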